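# Social Interactions under Unrestricted Selection into Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether peer effects can be recovered without a model of why individuals select into groups. Outcomes follow the linear-in-means model, and groups form in a finite market through stable matching or competitive equilibrium. The joint distribution of covariates, preferences, qualifications, group effects and match effects is unrestricted. Besides memberships, covariates and outcomes, the researcher observes a second sample of covariates from the same population, such as another cohort. We show that products of determinants remove selection bias exactly, including the part that works through equilibrium cutoffs. Under a rank condition on observables, endogenous and contextual effects are both point identified, with no exclusion restriction, network or variation in group size. For a single market with $G$ sufficiently large groups, we give a $\sqrt G$-consistent and asymptotically normal estimator.

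## 1 Introduction

Members of a school, a neighborhood or a firm tend to have similar outcomes. Manski (1993) gave three explanations. Outcomes may respond to the outcomes of peers (endogenous effects) or to their characteristics (contextual effects), or members may share unobservables (correlated effects). Correlated effects come both from a common environment and from the selection of similar people into the same group (Moffitt, 2001). The central question is whether these explanations can be told apart without an experiment.

Existing answers restrict the correlated effects. Arguments based on group sizes, variances or networks take the groups as exogenous, possibly given fixed effects (Lee, 2007; Graham, 2008; Bramoullé et al., 2009; Zeng, 2026). Brock and Durlauf (2001) model selection parametrically. Sheng and Sun (2023), whose paper is our starting point, derive a nonparametric selection correction from two-sided matching. They need linear indices, covariates independent of the unobservables, and unobservables that are exchangeable across groups. They also assume that groups form at the limiting cutoffs of an infinite market. When peers enter through group averages, their method cannot accommodate unrestricted group effects.

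We prove identification without any of these restrictions. Individuals may sort on unobserved ability, on unobserved group quality and on their own gains. No covariate needs to be exogenous or excluded, and the market is finite. We require instead a *reference sample*: the covariates of other individuals drawn from the same population.

The reference sample reveals the sampling noise in who happens to be in the market. Such noise underlies the cohort design of Hoxby (2000), but it is not a valid instrument when groups have capacities. A stronger cohort raises admission cutoffs, and so changes the unobserved ability of those admitted. This bias has the same order as the signal. In Example 3.1, a cohort instrument finds a contextual effect of 0.23 in arbitrarily large groups when the true effect is zero.

Our results come in three steps.

First, we remove selection bias exactly (Theorem 3.1). An equilibrium is pinned down by at most $s$ pivotal individuals, where $s$ is the number of groups with limited capacity. Given these individuals, the other members of each group are independent draws from some distribution. These distributions are unknown, but the population is a mixture of them. A determinant formed from one member of each group and one reference draw therefore has mean zero, unless it contains a pivotal individual. We do not know who is pivotal, but a product of $s+1$ disjoint determinants always has a factor that contains none.

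Second, we show that these restrictions identify both peer effects globally (Theorem 4.1). If two parameter values satisfy them, a polarization identity forces a particular observable moment to vanish. We give primitive conditions under which it does not.

Third, we turn to estimation. With many markets, a GMM estimator is consistent at fixed group sizes (Theorem 5.1). In one market with many large groups, a linear IV estimator attains the rate $\sqrt G$, which cannot be improved (Theorem 5.2 and Proposition 5.1). Neither estimator requires estimating preferences or cutoffs.

The generality has costs. We need many markets or many groups, whereas Sheng and Sun obtain the rate $\sqrt n$ from a few groups under their stronger assumptions. We keep the linear-in-means form of the peer effect. We also do not separate group quality from selection.

Our work is related to cohort designs (Hoxby, 2000; Bifulco et al., 2011), to instruments measured above the group level (Evans et al., 1992), and to recentered instruments (Borusyak and Hull, 2023). Jackson (2013) handles selective admissions by using the assignment rule, whose inputs we do not observe. Altonji and Mansfield (2018) control for sorting with group averages, but do not identify peer effects. Kuersteiner et al. (2024) allow general selection when each individual has two outcomes that measure the same skill. Kim (2026) dispenses with exclusion restrictions in multinomial selection models that have exogenous covariates and no peer effects.

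Our work is also related to research on interference through markets (Munro et al., 2025; Munro, 2025; Bengtsson and Engström, 2026). The instruments in Section 5.2 leave demand unchanged, like the equilibrium-stable policies of Munro et al. (2025). Eliminating latent heterogeneity by exact moment conditions follows Bonhomme (2012), and determinants are a classical tool for mixtures (Lindsay, 1989). Our treatment of equilibrium uses the cutoffs of Azevedo and Leshno (2016), the cycles of Irving and Leather (1986) and Erdil and Ergin (2008), and the compression argument of Littlestone and Warmuth (1986).

Section 2 presents the model, and Section 3 removes selection bias. Section 4 treats identification and Section 5 estimation. Section 6 concludes. Proofs are in the Supplemental Appendix.

## 2 Model

### 2.1 Social Interactions

A market has $n$ individuals and $G$ groups. An outside option counts as a group. Individual $i$ joins group $g_i$, and group $g$ has $N_g$ members. We observe $g_i$, an outcome $y_i$, and covariates $z_i$ that contain a subvector $x_i\in\mathbb R^d$. The case $z_i=x_i$ is allowed.

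Let $X_i=(y_i,x_i')'$, and let bars denote group averages. Outcomes satisfy

$$
y_i=\gamma_1\bar y_{g_i}+\bar x_{g_i}'\gamma_2+\epsilon_{ig_i}=\bar X_{g_i}'\gamma+\epsilon_{ig_i},\qquad \gamma_1\neq1. \tag{2.1}
$$

The parameter of interest is $\gamma=(\gamma_1,\gamma_2')'$. The term $\epsilon_{ig}$ collects everything else that would affect $i$ in group $g$: her covariates, her ability, the quality of the group, and the match between the two. Sheng and Sun's specification with group averages is the case $\epsilon_{ig}=x_i'\gamma_3+\nu_i$, with $\nu_i$ independent of $z_i$.

Write $\epsilon_i=\epsilon_{ig_i}$ and $\omega_i=(\epsilon_i,x_i')'$. Equation (2.1) gives

$$
\bar X_g=\Gamma\bar\omega_g,\qquad X_i-X_j=\omega_i-\omega_j\ \text{ if }g_i=g_j,\qquad
\Gamma=\begin{pmatrix}\frac1{1-\gamma_1}&\frac{\gamma_2'}{1-\gamma_1}\\0&I_d\end{pmatrix}. \tag{2.2}
$$

The averages in (2.1) include $i$. At a given group size $N$, a model with leave-out averages and coefficients $\gamma^o$, $|\gamma^o_1|<1$, takes the form (2.1) with $\gamma=N\gamma^o/(N-1+\gamma_1^o)$. This map is one-to-one.

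### 2.2 Group Formation

Each group is either *constrained*, with a positive capacity, or *unconstrained*. At least one group is unconstrained. Individual $i$ has utility $u_{ig}$ and qualification $v_{ig}$ for group $g$. Her type is

$$
\theta_i=\big(z_i,(u_{ig},v_{ig},\epsilon_{ig})_{g=1}^G\big)\in\Theta .
$$

**Stable matching.** Let $v_{ig}=-\infty$ mean that $i$ is ineligible for $g$. Every type has strict preferences and is eligible for some unconstrained group. Finite qualifications have no atoms.

An individual *desires* $g$ if she is eligible for it and prefers it to her own group. An assignment that respects capacities and eligibility is stable if, whenever $i$ desires $g$, the group is full and all its members are more qualified than $i$. The *individual-optimal* stable matching is best for every individual, and the *group-optimal* one is worst for every individual. Both exist (Roth and Sotomayor, 1990, Chapter 5).

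**Competitive equilibrium.** Each group has a price $p_g\ge0$, which is zero unless the group is full. Each individual maximizes $u_{ig}-p_g$, and utility differences have a joint density. By linear programming duality, an assignment is supported by such prices if and only if it maximizes total utility. This case covers neighborhoods rationed by rents.

With no constrained groups, both models reduce to one-sided choice.

## 3 Selection Bias

Each market has a latent state $S$. It determines the capacities, the assignment rule and a distribution $F$ on $\Theta$.

**Assumption 1 (Sampling).** *Given $S$, the types $\theta_1,\dots,\theta_n$ are i.i.d. with distribution $F$. We also observe $z_{01},\dots,z_{0n_0}$. Given $S$, these are i.i.d. from the $z$-marginal of $F$ and independent of the types.*

The dependence of $F$ on $S$ is arbitrary. Group quality may be correlated with the local population, and individuals may know it when they choose. Utilities may incorporate peers and outcomes as anticipated from $S$. They may not depend on the realized types of others, a case we take up in Section 4.3. If all markets share one covariate distribution, the other markets can serve as the reference sample.

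The next example shows why sampling noise cannot be used directly.

**Example 3.1.** There are two groups. Everyone prefers group 1, which admits the $n/2$ individuals with the highest ability $a_i$. Let $z_i=x_i=a_i+\nu_i$, where $a_i$ and $\nu_i$ are independent standard normal. Let $\epsilon_{i1}=\alpha+a_i$, $\epsilon_{i2}=a_i$ and $\gamma=0$. Consider the cohort instrument $T_i=\sum_{j\ne i}x_j$.

Put $\mu_n=\mathbb E[a_i\mid g_i=1]$, which tends to $\sqrt{2/\pi}$. The mean of the $a_j$ is independent of the deviations from it, and hence of the assignment. By symmetry, $\operatorname{Var}(a_i\mid g_i)=1-\mu_n^2$. It follows that

$$
\mathbb E[y_iT_i]=-\alpha\mu_n/2,\qquad \operatorname{Cov}(y_i,T_i\mid g_i)=\operatorname{Cov}(x_i,T_i\mid g_i)=\mu_n^2 .
$$

The instrument is thus invalid with group dummies, and also without them if $\alpha\ne0$. Its first stage is $\operatorname{Cov}(\bar x_{g_i},T_i\mid g_i)\to2$. With group dummies and $x_i$ as controls, the IV coefficient on $\bar x_{g_i}$ has the limit

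$$
\lim_{n\to\infty}\frac{\mu_n^2}{2(2-\mu_n^2)}=\frac1{2\pi-2}\approx0.23 .
$$

### 3.1 Pivotal Individuals

We use only one property of group formation. A *list* $\ell$ has $s$ entries, each of which is blank or names an individual and her group. Let $I$ be the set of individuals named, and write $\boldsymbol g=(g_1,\dots,g_n)$.

**Assumption 2 (Few pivotal individuals).** *Given $S$, each list $\ell$ and each value of $\theta_I$ determine a partition $\{\Theta_g(\ell,\theta_I)\}_{g=1}^G$ of $\Theta$. There are sets $\Lambda(\ell,\boldsymbol g)$ such that the events*

$$
E(\ell,\boldsymbol g)=\{\theta_I\in\Lambda(\ell,\boldsymbol g),\ \ \theta_i\in\Theta_{g_i}(\ell,\theta_I)\text{ for all }i\notin I\}
$$

*partition $\Theta^n$ up to null sets, and the assignment on $E(\ell,\boldsymbol g)$ is $\boldsymbol g$. All these objects are jointly measurable.*

We call the individuals on the realized list *pivotal*. Anyone else can be replaced by another type from the same cell without changing the assignment. The researcher knows $s$, but observes neither the list nor the partition.

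**Proposition 3.1.** *The individual-optimal stable matching, the group-optimal stable matching and the competitive equilibrium each satisfy Assumption 2, with $s$ equal to the number of constrained groups.*

Since lists can be padded with blanks, $s=G-1$ always works for these rules.

Order the members of each group uniformly at random, and let the subscript $gk$ denote the $k$th member of group $g$. Let $\mathcal H$ be the $\sigma$-field generated by $S$, the realized $(\ell,\theta_I,\boldsymbol g)$ and the orderings. For the realized partition, put $\pi_g=F(\Theta_g)$ and $F_g=F(\cdot\mid\Theta_g)$. We write $Ff$ for $\int f\,dF$.

**Proposition 3.2.** *Under Assumptions 1 and 2, the non-pivotal types and the reference draws are independent given $\mathcal H$. A non-pivotal member of group $g$ has distribution $F_g$, and the reference draws keep their distribution. Moreover,*

$$
F=\sum_{g=1}^G\pi_gF_g . \tag{3.1}
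$$

Both $\pi_g$ and $F_g$ are random. They depend on the state, and they respond to sampling noise through the cutoffs. The identity (3.1) holds whatever that response is.

### 3.2 Exact Elimination of Selection Bias

Put $R=2s+2$, and suppose $n_0\ge R$. Fix $\underline N\ge R+1$, and discard markets in which some group has fewer than $\underline N$ members. We assume that the remaining markets have positive probability, and expectations involving the determinants below refer to them. Group sizes are $\mathcal H$-measurable, so Proposition 3.2 still applies.

For $k\le R$, let *block $k$* consist of the $k$th reference draw and the $k$th member of every group. Take any function $f$ of the covariates with values in the unit ball of $\mathbb R^{G+1}$, and define

$$
D_k=\det\big[f(z_{0k}),f(z_{1k}),\dots,f(z_{Gk})\big].
$$

Hadamard's inequality gives $|D_k|\le1$.

**Theorem 3.1 (Exact moment conditions).** *Let Assumptions 1 and 2 hold, and let $A\subseteq\{1,\dots,R\}$ have at least $s+1$ elements. Let $Q$ be an integrable function of the group sizes and of the pairs $(z_i,\epsilon_i)$ and reference draws outside the blocks in $A$. Then*

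$$
\mathbb E\Big[Q\prod_{k\in A}D_k\Big]=0 .
$$

For instance, $D_1\cdots D_{s+1}$ is a valid instrument in equation (2.1) for any member outside the first $s+1$ blocks. This involves no large-market approximation. At a false value of $\gamma$, her residual depends on the individuals inside the blocks through the group average, and this is the source of identification.

## 4 Identification

We say that $\gamma$ is *point identified* if it is the same in all models that satisfy (2.1) and Assumptions 1 and 2 and generate the same distribution of the data.

Suppose $\mathbb E\|X_i\|^R<\infty$ for all $i$. Define the within-group differences $U_{gk}=X_{gk}-X_{g,R+1}$. For $b\in\mathbb R^{d+1}$, let

$$
\rho_{g,f}(b)=\mathbb E\Big[\prod_{k=1}^R D_k\,b'U_{gk}\Big].
$$

This is a homogeneous polynomial in $b$ whose coefficients are moments of observed variables.

**Assumption 3 (Rank).** *For every $b\ne0$, there are $g$ and $f$ such that $\rho_{g,f}(b)\neq0$.*

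**Theorem 4.1 (Identification).** *Under Assumptions 1 and 2, the coefficient $\tilde\gamma$ of any observationally equivalent model satisfies*

$$
\rho_{g,f}\big(\Gamma'(\gamma-\tilde\gamma)\big)=0\qquad\text{for all }g\text{ and }f .
$$

*Hence $\gamma$ is point identified under Assumptions 1–3.*

The competing model may have different preferences, different group effects, and even a different assignment rule.

### 4.1 The reflection problem

To interpret Assumption 3, define the $\mathcal H$-measurable determinant

$$
\Delta_{g,f}(b)=\det\big[Ff,\ F_1f,\dots,F_{g-1}f,\ F_g(f\,b'\omega),\ F_{g+1}f,\dots,F_Gf\big],
$$

where $\omega$ is evaluated at group $g$. When $s=0$, we have $\rho_{g,f}(b)=\mathbb E[\Delta_{g,f}(b)^2]$. In general, pivotal individuals add an error that is small in large groups.

**Proposition 4.1.** *Let Assumptions 1 and 2 hold. Suppose that $\mathbb E\|U_{g1}\|^{2R}\le\bar\mu$ for all $g$. Suppose that for every unit vector $b$ there are $g$ and $f$ with $\mathbb E[\Delta_{g,f}(b)^2]\ge\kappa>0$. Then Assumption 3 holds whenever*

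$$
\underline N>sR\max\{2,\ 4\bar\mu/\kappa^R\}.
$$

Identification is therefore exact beyond a finite group size.

It remains to see when $\Delta_{g,f}(b)\ne0$. Fix a realization of $F$ and of the partition. Let $\sigma_g(z)=F(\Theta_g\mid z)$ be the propensity score. Let $\lambda_g(z)$ be the conditional mean of $\epsilon_{ig}$ given $z$ under $F_g$, and write $b=(b_1,b_2')'$.

**Proposition 4.2.** *There is an $f$ with $\Delta_{g,f}(b)\ne0$ if and only if the functions*

$$
\sigma_1,\ \dots,\ \sigma_G,\ \ \sigma_g\cdot(b_1\lambda_g+b_2'x) \tag{4.1}
$$

*are linearly independent in $L^1(F)$. In particular:*

*(i) If the $\sigma_h$ are linearly independent, $b_1=0$, and $b_2'x$ has more than $G$ support points, then the functions (4.1) are independent for some $g$.*

*(ii) If $x_i$ and the $\epsilon_{ih}$ are bounded and each $\sigma_h$ has essential supremum one, then the functions (4.1) are independent unless $b_1\lambda_g+b_2'x$ is constant $F_g$-almost surely.*

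Part (i) says that, given $\gamma_1$, continuous covariates supply the variation needed for contextual effects.

In the setting of part (ii), suppose that no nonzero linear combination of $x$ is constant within every group. Independence then fails for some $b\neq0$ and all $g$ only if $\lambda_g(z)=\alpha_g+x'\beta$ in every group. This is the specification in which Manski found the reflection problem. Any nonlinearity due to selection restores independence. The insight of Brock and Durlauf (2001) thus survives with unrestricted group effects and no model of selection.

The condition does require the groups to have linearly independent covariate distributions, so it concerns markets in which individuals sort.

**Example 4.1 (Example 3.1 continued).** Now let $\gamma$ be arbitrary. The cutoff converges to zero in probability. At a zero cutoff,

$$
\sigma_1=\Phi(x/\sqrt2),\qquad \sigma_1\lambda_1=(\alpha+x/2)\,\Phi(x/\sqrt2)+\varphi(x/\sqrt2)/\sqrt2 ,
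$$

where $\Phi$ and $\varphi$ are the standard normal distribution function and density. The functions $1$, $\Phi(x/\sqrt2)$, $x\Phi(x/\sqrt2)$ and $\varphi(x/\sqrt2)$ are linearly independent. Hence so are the functions (4.1), for $g=1$ and every $b\ne0$.

The determinant is linear in $b$ and continuous in the cutoff. By compactness of the unit sphere, one $\kappa>0$ works for all large $n$. The moments of $U_{g1}$ are bounded because each group contains half of the market. By Proposition 4.1, both effects are point identified for every sufficiently large $n$. This market has equal group sizes, an unknown group effect, and a single covariate that is correlated with ability.

### 4.2 The role of the assumptions

Neither the reference sample nor the rank condition can be dropped from Theorem 4.1.

**Proposition 4.3.** *(i) There is a model satisfying Assumptions 1–3 in which $\gamma_2$ is not identified if the reference sample is unobserved. (ii) There is a model satisfying Assumptions 1 and 2 in which $\gamma_1$ is not identified.*

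### 4.3 Sorting on realized peers

Assumption 2 can fail when individuals respond to who else actually joins a group. If there are no match effects and the market is stationary, a simpler moment condition holds for every assignment rule.

**Proposition 4.4.** *Suppose that the types are i.i.d. and the group sizes are fixed. Let $\epsilon_{ig}=\alpha_g+\nu_i$ for constants $\alpha_g$, with $(\nu_i,x_i)$ integrable. The assignment may depend arbitrarily on all types. Let $f$ be a bounded vector of functions such that $\mathbb E\sum_{i:g_i=g}f(z_i)=0$ for every $g$, and put $T_i=\sum_{j\ne i}f(z_j)$. Then*

$$
\mathbb E\sum_{i=1}^nT_i\,(y_i-\bar X_{g_i}'\gamma)=0 .
$$

*Hence $\gamma$ is identified in this class of models if $\mathbb E\sum_iT_i\bar X_{g_i}'$ has full column rank.*

## 5 Estimation

### 5.1 Many Markets

Suppose that we observe $M$ i.i.d. markets of fixed size. If Assumption 3 holds, compactness of the unit sphere shows that it holds for a finite collection of functions $f$. Fix such a collection.

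Put $\epsilon_i(t)=y_i-\bar X_{g_i}'t$. Let the vector $m(t)$ stack, over $g$ and $f$, the variables

$$
D_1\cdots D_{s+1}\,\epsilon_{g,R+1}(t)\qquad\text{and}\qquad D_1\cdots D_R\;Q\big(N_g\epsilon_{g,R+1}(t),U_{g1},\dots,U_{gs}\big),
$$

where $Q$ ranges over the monomials of degree $R$. Let $\hat\gamma$ minimize the norm of the sample mean of $m(t)$ over a compact set with $\gamma$ in its interior.

**Theorem 5.1 (Fixed group sizes).** *Let Assumptions 1–3 hold, with $\mathbb E\|X_i\|^{2R}<\infty$ for all $i$. Then $\hat\gamma-\gamma=O_p(M^{-1/(2R)})$. If $J=\partial\,\mathbb Em(\gamma)/\partial t'$ has full column rank, then*

$$
\sqrt M(\hat\gamma-\gamma)\xrightarrow{d}N\big(0,\ (J'J)^{-1}J'\operatorname{Var}(m(\gamma))J(J'J)^{-1}\big).
$$

These moments have high degree and will be noisy unless $s$ is small. In large groups the pivotal individuals matter little, and (3.1) can be used more directly.

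### 5.2 One Market with Many Groups

Consider one market, with its state held fixed and $n_0=n$. Both $G$ and the average group size $q=n/G$ grow.

**Assumption 4.** *For a constant $K$:*

*(i) There are known catchment areas $C_g$ such that members of group $g$ and types in $\Theta_g$ have $z\in C_g$. Each $C_g$ meets at most $K$ catchment areas, and $nF(z\in C_g)\le Kq$. Each group has at most $K$ pivotal members, and $s\le G$.*

*(ii) With probability tending to one, $q/K\le N_g\le Kq$ for all $g$.*

*(iii) $\|x_i\|\le K$ and $|\epsilon_{ig}-\alpha_g|\le K$, for unrestricted constants $\alpha_g$.*

*(iv) There are known nonrandom benchmarks $X_g^0=(y_g^0,x_g^{0\prime})'$ with $\sum_g\|\bar X_g-X_g^0\|^2=O_p(G/q)$.*

Catchment areas may overlap, so displacement can travel across the whole market. The bound on pivotal members is automatic in either stable matching if only residents of $C_g$ are eligible for $g$.

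The benchmarks may be the averages of an earlier cohort, on which we condition. That cohort must differ from the reference sample. Part (iv) then says that changes between cohorts have the size of sampling error, which is a condition on observables. We assume nothing about the smoothness of demand.

The estimator has three steps.

1. Split each group at random into halves $A_g$ and $B_g$, whose sizes differ by at most one. Let $\phi_g(z)$ be a fixed vector of at most $K$ functions that vanish outside $C_g$, with $\|\phi_g\|\le1$. Let $\hat\phi_{gh}$ be its mean over $A_h$. Let $\hat\Sigma_g$ be the sample covariance of $\phi_g(z_i)$ with $X_i$ over $A_g$.

2. Let $\hat W_g$ be the residual from projecting the columns of $\hat\Sigma_g$ on the span of $\hat\phi_{g1},\dots,\hat\phi_{gG}$. Put $f_g=\hat W_g'\phi_g$. This function has mean zero in every $A_h$. To first order, a population shock in its direction changes the composition of groups but not the demand for any of them.

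3. Form the instruments and the estimator:

$$
T_g=\sum_{h=1}^G\frac{N_h}{|B_h|}\sum_{i\in B_h}f_g(z_i)-\sum_{k=1}^nf_g(z_{0k}),\qquad \hat J=\sum_gT_g(\bar X_g-X_g^0)',
$$

$$
\hat\gamma=\hat J^{-1}\sum_gT_g\,(\bar y_{A_g}-y_g^0).
$$

Here $\bar y_{A_g}$ is the mean outcome in $A_g$.

For $c\in\mathbb R^G$, put $\psi_c=\sum_gc_gf_g$ and

$$
\hat\Omega(c)=\sum_h\frac{N_h^2}{|B_h|}\widehat{\operatorname{Var}}_{B_h}(\psi_c)+n\,\widehat{\operatorname{Var}}_0(\psi_c).
$$

The sample variances are taken over $B_h$ and over the reference sample. Let $\hat\Omega=\hat\Omega(\hat e)$, where $\hat e_g=\bar y_{A_g}-y_g^0-(\bar X_g-X_g^0)'\hat\gamma$.

**Assumption 5 (Relevance).** *With probability tending to one, the smallest eigenvalue of $G^{-1}\sum_g\hat W_g'\hat W_g$ is at least $1/K$.*

**Theorem 5.2 (One market).** *Let Assumptions 1, 2, 4 and 5 hold, with $G\to\infty$ and $(\log n)/q\to0$. Then*

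$$
\hat\gamma-\gamma=O_p\Big(G^{-1/2}+\sqrt{(\log n)/q}\Big).
$$

*Suppose also that $G(\log n)/q\to0$, and that the smallest eigenvalue of $\hat\Omega/G$ is at least $1/K$ with probability tending to one. Then*

$$
\hat\Omega^{-1/2}\hat J(\hat\gamma-\gamma)\xrightarrow{d}N(0,I_{d+1}).
$$

Consistency needs only groups that grow faster than $\log n$. The normal approximation needs groups that are large relative to their number, and in that range the rate is optimal.

**Proposition 5.1.** *There are a constant $c>0$ and two sequences of markets satisfying the first set of conditions in Theorem 5.2 with the following property. For every estimator and all large $n$, the error is at least $c/\sqrt G$ with probability at least $1/3$ in one of the two markets.*

## 6 Conclusion

Sorting redistributes a population among groups but cannot change that population. We have shown that this constraint, together with a reference sample and a rank condition, identifies endogenous and contextual peer effects. The result holds in finite markets, with unrestricted group effects and unrestricted selection on unobservables.

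Three problems remain open. We do not cover an arbitrary selection among multiple stable matchings. We allow match effects and sorting on realized peers separately, but not together. We also do not know the best rate of estimation when the number of groups greatly exceeds their size.

# Supplemental Appendix

## S.A Proofs in Section 3

**Proof of Proposition 3.1.** Fix $S$, and ignore the null set on which finite qualifications are tied. In each case the list has one entry $i_g$ for each constrained group $g$. We show that the event "the assignment is $\boldsymbol g$ and its list is $\ell$" restricts an unlisted type only through $\theta_i\in\Theta_{g_i}$. The remaining conditions involve only $(\ell,\boldsymbol g,\theta_I)$, and they define $\Lambda(\ell,\boldsymbol g)$.

For the stable matchings, take cutoffs $p$ that equal $-\infty$ at unconstrained groups. Let $\Theta_g(p)$ be the set of types whose favorite group in $\{h:v_h>p_h\}$ is $g$. These sets partition $\Theta$.

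*Individual-optimal matching.* Let $i_g$ be the most qualified individual who desires $g$, and put $p_g=v_{i_gg}$. If nobody desires $g$, leave the entry blank and put $p_g=-\infty$. An assignment that respects capacities is stable with list $\ell$ if and only if the following hold: every group with an entry is full, each $i_g$ desires $g$, and $\theta_i\in\Theta_{g_i}(p)$ for all $i$.

It remains to show that a stable $\boldsymbol g$ is individual-optimal if and only if the map $g\mapsto g_{i_g}$ has no cycle. This is the criterion of Erdil and Ergin (2008), and it depends only on $\ell$.

If there is a cycle, move $i_g$ into $g$ for each $g$ on it. Group sizes are unchanged and the movers gain. Anyone who now desires a group desired it before. She is less qualified than its old members, and also than its new member if it has one. The new assignment is stable, so $\boldsymbol g$ was not optimal.

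Conversely, suppose the optimal matching $\boldsymbol g^*$ differs from $\boldsymbol g$. Let $H$ be the set of groups whose memberships differ. A group that gains a member under $\boldsymbol g^*$ is desired, and hence full, under $\boldsymbol g$. No group grows and everyone is assigned, so all sizes agree. Each $g\in H$ therefore gains some $j$ who desires it under $\boldsymbol g$. Thus $i_g$ exists and $v_{i_gg}\ge v_{jg}$. If $i_g$ had the same group in both matchings, she would violate the stability of $\boldsymbol g^*$. So $g_{i_g}\in H$. The map sends $H$ into itself and has a cycle.

*Group-optimal matching.* For each full group, let $i_g$ be its least qualified member and put $p_g=v_{i_gg}$. Other groups have a blank entry and $p_g=-\infty$. Stability with this list again restricts an unlisted individual exactly by $\theta_i\in\Theta_{g_i}(p)$.

For full $g$, let $r(g)$ be the favorite group of $i_g$ in $\{h:v_{i_gh}>p_h\}$. This set excludes $g$, and by stability she prefers $g$ to $r(g)$. We show that a stable $\boldsymbol g$ is group-optimal if and only if $r$ has no cycle. Such cycles are the rotations of Irving and Leather (1986), and they depend only on $(\ell,\theta_I)$.

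If there is a cycle, move $i_g$ to $r(g)$ for each $g$ on it. Sizes are unchanged, and the lowest qualification rises strictly in each group on the cycle. Those who do not move still cannot block. A mover $i_g$ desires $h$ only if $v_{i_gh}\le p_h$, so she cannot block either. The new assignment is stable and worse for the movers, so $\boldsymbol g$ was not group-optimal.

Conversely, suppose the group-optimal $\boldsymbol g^*$ differs from $\boldsymbol g$, and define $H$ as before. A group that loses a member is desired, and hence full, under $\boldsymbol g^*$. All sizes therefore agree, and each $g\in H$ is full and loses someone. That person is less qualified than every member of $g$ under $\boldsymbol g^*$, so $i_g$ leaves too. Her new group $h$ lies in $H$ and loses $i_h$, so $v_{i_gh}>p_h$. She thus weakly prefers $r(g)$ to $h$. If $r(g)\notin H$, she would block $\boldsymbol g^*$ with $r(g)$. So $r$ maps $H$ into itself and has a cycle.

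*Competitive equilibrium.* The assignment that maximizes total utility is almost surely unique. Its supporting prices are the vectors $p\ge0$ that vanish at groups that are not full and satisfy

$$
p_h\ge p_{g_i}+u_{ih}-u_{ig_i}\qquad\text{for all }i\text{ and }h\ne g_i .
$$

This set is nonempty, closed, and closed under coordinatewise minima, so it has a least element.

Draw an arc from $g_i$ to $h$ for each tight inequality with $p_h>0$. A supporting $p$ is least if and only if every group with a positive price can be reached from a group with price zero. Indeed, such a path forces a lower bound on its endpoint's price, while the prices of all unreachable groups can be lowered together.

At the least prices, each group $h$ with a positive price almost surely has only one incoming arc. Otherwise, after merging the groups with price zero, the arcs would contain an undirected cycle. A signed sum of distinct differences $u_{ih}-u_{ig_i}$ would then vanish. For each of the finitely many assignments, this has probability zero.

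List the individual $i_h$ who generates that arc, and leave the other entries blank. The list and $\theta_I$ determine $p$ along the arcs. Let $\Theta_g$ be the set of types for which $g$ maximizes $u_h-p_h$, with ties broken by index. Almost surely, $\boldsymbol g$ is the equilibrium with list $\ell$ if and only if the following hold:

- The listed arcs form a forest rooted at the groups without entries.
- Groups with entries are full and have positive prices, and capacities are respected.
- Listed individuals choose optimally at $p$.
- Unlisted individuals have $\theta_i\in\Theta_{g_i}$.

For lists that do not form such a forest, take $\Lambda$ empty and any partition. ∎

**Proof of Proposition 3.2.** Fix $(\ell,\boldsymbol g)$ and condition on $(S,\theta_I)$. The other types are i.i.d. with distribution $F$. The section of $E(\ell,\boldsymbol g)$ is either empty or the product set $\prod_{i\notin I}\Theta_{g_i}$. A product measure conditioned on a product set is the product of the conditioned measures. The reference draws are independent of the types given $S$, and the orderings are independent of both given $\boldsymbol g$. Equation (3.1) holds because the cells partition $\Theta$. ∎

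**Proof of Theorem 3.1.** The blocks are disjoint and at most $s$ individuals are pivotal. Hence some block in $A$ has no pivotal individual. Let $k$ be the first such block, which is an $\mathcal H$-measurable choice.

Given $\mathcal H$, the columns of $D_k$ are independent of one another, of $Q$, and of the other determinants. By multilinearity,

$$
\mathbb E[D_k\mid\mathcal H]=\det[Ff,F_1f,\dots,F_Gf].
$$

This is zero by (3.1). Iterated expectations give the result. ∎

## S.B Proofs in Section 4

**Proof of Theorem 4.1.** Fix $g$ and $f$, and drop the subscript $g$. Put $b=\Gamma'(\gamma-\tilde\gamma)$. Define $\tilde\epsilon_k=y_k-\bar X'\tilde\gamma$ and $\tilde\omega_k=(\tilde\epsilon_k,x_k')'$. By (2.2),

$$
\tilde\epsilon_k=\epsilon_k+b'\bar\omega,\qquad U_k=\omega_k-\omega_{R+1}=\tilde\omega_k-\tilde\omega_{R+1}.
$$

The two models generate the same distribution of the data. The conclusion of Theorem 3.1 therefore holds both with $\epsilon$ and with $\tilde\epsilon$.

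For $A\subseteq\{1,\dots,R\}$, define

$$
L_A=N\tilde\epsilon_{R+1}-\sum_{k\in A}b'(\tilde\omega_k-\tilde\omega_{R+1}). \tag{S.1}
$$

Substituting for $\tilde\epsilon_{R+1}$ gives a second expression:

$$
L_A=N\epsilon_{R+1}+\sum_{k\le N,\ k\notin A}b'\omega_k+|A|\,b'\omega_{R+1}. \tag{S.2}
$$

We claim that $\mathbb E[D_1\cdots D_R\,L_A^R]=0$ for every $A$.

- Suppose $|A|\ge s+1$. Expression (S.2) involves no member of a block in $A$. Apply Theorem 3.1 with $\epsilon$, the set $A$, and $Q=L_A^R\prod_{k\notin A}D_k$.
- Suppose $|A|\le s$. The complement of $A$ in $\{1,\dots,R\}$ has at least $s+1$ elements, and (S.1) involves no member of its blocks. Apply Theorem 3.1 with $\tilde\epsilon$, this complement, and $Q=L_A^R\prod_{k\in A}D_k$.

Taking $R$ successive differences of the function $t\mapsto t^R$ gives the polarization identity

$$
\sum_{A\subseteq\{1,\dots,R\}}(-1)^{|A|}\Big(t-\sum_{k\in A}a_k\Big)^R=R!\prod_{k=1}^Ra_k .
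$$

Set $t=N\tilde\epsilon_{R+1}$ and $a_k=b'U_k$. Multiplying by $D_1\cdots D_R$ and taking expectations yields

$$
R!\,\rho_{g,f}(b)=\sum_A(-1)^{|A|}\,\mathbb E[D_1\cdots D_R\,L_A^R]. \tag{S.3}
$$

The right side is zero by the claim. Under Assumption 3 this forces $b=0$. Since $\Gamma$ is invertible, $\tilde\gamma=\gamma$. ∎

**Proof of Proposition 4.1.** By homogeneity it suffices to consider a unit vector $b$. Take the corresponding $g$ and $f$, and write $\Delta=\Delta_{g,f}(b)$.

Let $\mathcal C$ be the event that blocks $1,\dots,R$ contain no pivotal individual. Given everything except the orderings, its complement has probability at most $\delta=sR/\underline N$.

On $\mathcal C$, condition on $\mathcal H$ and $\omega_{g,R+1}$. The variables $D_kb'U_{gk}$ are then independent across $k$, with common mean

$$
\Delta-b'\omega_{g,R+1}\det[Ff,F_1f,\dots,F_Gf]=\Delta .
$$

Since $R$ is even and $\Delta$ does not depend on the orderings, the contribution of $\mathcal C$ to $\rho_{g,f}(b)$ is

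$$
\mathbb E[\Delta^R1_{\mathcal C}]\ge(1-\delta)\,\mathbb E[\Delta^R]\ge(1-\delta)\kappa^{R/2}.
$$

By $|D_k|\le1$ and the Cauchy–Schwarz and Hölder inequalities, the complement contributes at most $(\delta\bar\mu)^{1/2}$ in absolute value. The bound on $\underline N$ gives $\delta<1/2$ and $(\delta\bar\mu)^{1/2}<\kappa^{R/2}/2$. Hence $\rho_{g,f}(b)>0$. ∎

**Proof of Proposition 4.2.** Every $\pi_h$ is positive, because every group has a non-pivotal member. By (3.1), the first column of $\Delta_{g,f}(b)$ can be replaced by $\pi_gF_gf$. Also,

$$
\pi_hF_hf=\int f\sigma_h\,dF,\qquad \pi_gF_g(f\,b'\omega)=\int f\,\sigma_g\,(b_1\lambda_g+b_2'x)\,dF .
$$

Up to a nonzero factor, $\Delta_{g,f}(b)$ is thus the determinant of the integrals of $f$ against the functions (4.1). Bounded functions separate points of $L^1$. This determinant is therefore nonzero for some $f$ exactly when those functions are linearly independent.

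For (i), suppose they are dependent for every $g$. Then the span of the $\sigma_h$ is invariant under multiplication by $b_2'x$. It contains $1=\sum_h\sigma_h$, so it contains the powers $0,\dots,G$ of $b_2'x$. These $G+1$ powers are linearly independent, which is impossible in a space of dimension $G$.

For (ii), consider a relation $c_0\sigma_g(b_1\lambda_g+b_2'x)=\sum_hc_h\sigma_h$. For $h\ne g$, evaluating it where $\sigma_h$ approaches one gives $c_h=0$. Hence $c_0(b_1\lambda_g+b_2'x)=c_g$ wherever $\sigma_g>0$. If the bracket is not constant there, then $c_0=c_g=0$. ∎

**Proof of Proposition 4.3.** Take $G=1$, $s=0$ and $n\ge3$.

(i) Let the state be $(\tau,\alpha)$, with independent standard normal coordinates. Let $z_i=(x_i,w_i)$, where $x_i\sim N(\tau,1)$ and $w_i\sim N(0,1)$ are independent given the state. Let $\epsilon_i=\alpha+w_i$ and $\gamma=0$. Assumption 3 holds with $f=(1,\tanh(b_1w+b_2x))'/\sqrt2$, because $\rho_{1,f}(b)=\mathbb E[\Delta_{1,f}(b)^2]>0$.

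For $|t|\le1$, consider instead $\gamma=(0,t)'$ and a centered normal state with

$$
\operatorname{Var}\tau=1,\qquad \operatorname{Cov}(\tau,\alpha)=-t(1+1/n),\qquad \operatorname{Var}\alpha=1+t^2(1+1/n).
$$

This is a valid covariance matrix, since its determinant is $1-t^2(n+1)/n^2>0$. The pair $(\bar x,\alpha+t\bar x)$ has covariance matrix $\operatorname{diag}(1+1/n,1)$. It is independent of the $w_i$ and of the deviations $x_i-\bar x$. Since $y_i=w_i+\alpha+t\bar x$, the distribution of the members' data does not depend on $t$.

(ii) Let $z_i=x_i$ and $\epsilon_i=\alpha+x_i+\nu_i$, with $x_i$ and $\nu_i$ independent standard normal. For $t\le1-(n+1)^{-1/2}$, take $\gamma=(t,-t)'$. Let $\alpha$ be an independent centered normal variable with variance $(1-t)^2(1+1/n)-1/n$. Then

$$
y_i=x_i+(\nu_i-\bar\nu)+\frac{\alpha+\bar\nu}{1-t}.
$$

The last term is $N(0,1+1/n)$, and is independent of the other terms and of the reference sample. The distribution of the data does not depend on $t$. ∎

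**Proof of Proposition 4.4.** Summing the condition on $f$ over groups gives $\mathbb Ef(z_i)=0$. By independence across individuals, $\mathbb E[T_i\nu_i]=0$. Moreover,

$$
\sum_iT_i\alpha_{g_i}=\Big(\sum_gN_g\alpha_g\Big)\sum_jf(z_j)-\sum_g\alpha_g\sum_{j:g_j=g}f(z_j).
$$

The $N_g$ are fixed, so both terms have mean zero. ∎

## S.C Proofs in Section 5

Below, $C$ denotes a constant that may change from line to line.

**Proof of Theorem 5.1.** Theorem 3.1 gives $\mathbb Em(\gamma)=0$.

Take any $t$ in the compact set, and define $b$ and $L_A$ with $\tilde\gamma=t$. Identity (S.3) is algebraic, so it still holds. Its terms with $|A|\ge s+1$ vanish under the true model.

Consider a term with $|A|\le s$. The blocks are exchangeable, so we may take $A\subseteq\{1,\dots,s\}$. By (S.1), the term is a linear combination of coordinates of $\mathbb Em(t)$, with coefficients bounded on the compact set. Hence $|\rho_{g,f}(b)|\le C\|\mathbb Em(t)\|$.

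Assumption 3, homogeneity and compactness of the sphere give $\max_{g,f}|\rho_{g,f}(b)|\ge\|b\|^R/C$. Therefore

$$
\|t-\gamma\|^R\le C\|\mathbb Em(t)\| .
$$

The vector $m(t)$ is a polynomial in $t$ with square-integrable coefficients. Its sample mean is thus within $O_p(M^{-1/2})$ of its expectation, uniformly in $t$. It follows that $\|\mathbb Em(t)\|=O_p(M^{-1/2})$ at $t=\hat\gamma$, which proves the rate.

The sample Jacobian converges uniformly, and the central limit theorem applies to $m(\gamma)$. When $J$ has full column rank, expanding the first-order condition around $\gamma$ gives the stated limit (Newey and McFadden, 1994, Theorem 3.2). ∎

**Proof of Theorem 5.2.** Take $A_g$ to be the first half in the random ordering, so that the split is $\mathcal H$-measurable. We work on the $\mathcal H$-measurable event in Assumption 4(ii). Let $\mathcal F$ be generated by $\mathcal H$ and the types in all the $A_g$.

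Write $h\sim g$ if $C_h$ meets $C_g$. By (2.2) and Assumption 4(iii), $\|\hat W_g\|\le\|\hat\Sigma_g\|\le C$. Thus $f_g$ is bounded and $\mathcal F$-measurable, and it vanishes on group $h$ and on $\Theta_h$ unless $h\sim g$.

*Step 1: Group sizes are close to population masses.* We show that

$$
\sum_h(N_h-n\pi_h)^2=O_p(qG\log n). \tag{S.4}
$$

Fix a list, which need not be the realized one, and condition on $\theta_I$. This fixes a partition with cell probabilities $\pi_h$. The counts $n_h$ of the other $n'=n-|I|$ types in its cells are multinomial. Each count vector has probability at most

$$
\exp\Big(-\sum_hn_h\log\frac{n_h}{n'\pi_h}\Big)\le\exp\Big(-\sum_h\big(\sqrt{n_h}-\sqrt{n'\pi_h}\big)^2\Big).
$$

There are at most $(n+1)^G$ count vectors and $(nG+1)^G$ lists. By a union bound, with probability tending to one the last sum is at most $5G\log n$ for every list.

For the realized list, Assumption 4 gives $|n_h-N_h|\le K$, $(n-n')\pi_h\le K$, and $n_h,n\pi_h\le Kq$. Since $(a-b)^2\le4\max(a,b)(\sqrt a-\sqrt b)^2$, we obtain (S.4).

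*Step 2: The instruments are nearly centered.* Let $\bar T_g=\mathbb E[T_g\mid\mathcal F]$. By Proposition 3.2,

$$
\bar T_g=\sum_{h\sim g}(N_h-n\pi_h)F_hf_g+O(1).
$$

The remainder is due to pivotal members and is bounded uniformly in $g$.

Because $\hat W_g'\hat\phi_{gh}=0$, we have $F_hf_g=\hat W_g'(F_h\phi_g-\hat\phi_{gh})$. Also, $\mathbb E[\|F_h\phi_g-\hat\phi_{gh}\|^2\mid\mathcal H]\le C/q$. Together with (S.4), this gives

$$
\sum_g\|\bar T_g\|^2=O_p(G\log n). \tag{S.5}
$$

*Step 3: Linear combinations.* Let $c\in\mathbb R^G$ be $\mathcal F$-measurable. Given $\mathcal F$, the vector $\sum_gc_g(T_g-\bar T_g)$ is a sum of independent centered terms. There is one term for each reference draw and for each non-pivotal member of a $B_h$. Each is a centered value of $\psi_c$ times a weight of at most 3 in absolute value.

Each $z$ lies in at most $K$ catchment areas, and the conditional expected number of these draws and members in any one area is at most $Cq$. Hence, for $r=2,3,4$,

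$$
\sum_{\text{terms}}\mathbb E\big[\|\psi_c(z)\|^r\mid\mathcal F\big]\le Cq\sum_g|c_g|^r\le Cq\|c\|^r . \tag{S.6}
$$

Use (S.6) with $r=2$ for the centered sum. Use (S.5) and the Cauchy–Schwarz inequality for its conditional mean. If $\|c\|^2=O_p(G/q)$, we obtain

$$
\sum_gc_g(T_g-\bar T_g)=O_p(\sqrt G),\qquad \sum_gc_g\bar T_g=O_p\Big(G\sqrt{(\log n)/q}\Big). \tag{S.7}
$$

Let $e_g=\bar y_{A_g}-y_g^0-(\bar X_g-X_g^0)'\gamma$, so that $\hat J(\hat\gamma-\gamma)=\sum_ge_gT_g$. By (2.1),

$$
e_g=\bar\epsilon_{A_g}-y_g^0+X_g^{0\prime}\gamma ,
$$

which is $\mathcal F$-measurable. The difference $\bar y_{A_g}-\bar y_g=\bar\epsilon_{A_g}-\bar\epsilon_g$ has second moment at most $C/q$ given $\mathcal H$. With Assumption 4(iv), this gives $\|e\|^2=O_p(G/q)$. So (S.7) applies to $c=e$.

*Step 4: The denominator.* Let $\xi_g=N_g^{-1}\sum_i(\omega_i-F_g\omega)$, where the sum runs over the non-pivotal members of $B_g$. By (2.2),

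$$
\bar X_g-X_g^0=t_g+\Gamma\xi_g
$$

for an $\mathcal F$-measurable $t_g$. We have $\mathbb E[\|\xi_g\|^4\mid\mathcal F]\le C/q^2$. Hence $\sum_g\|\xi_g\|^2$ and $\sum_g\|t_g\|^2$ are both $O_p(G/q)$. By (S.7), $\sum_gT_gt_g'=o_p(G)$. By (S.5), $\sum_g\bar T_g\xi_g'=o_p(G)$.

Split $T_g-\bar T_g=T_g^B+T_g^0$ into its centered member and reference parts. The reference sample is independent of all members. Conditioning on the members and applying (S.6) to the reference terms gives $\sum_gT_g^0\xi_g'=O_p(\sqrt G)$.

Next, $\mathbb E[\|T_g^B\|^4\mid\mathcal F]\le Cq^2$, so the matrices $T_g^B\xi_g'$ have bounded conditional second moments. Each depends only on groups $h\sim g$, and is conditionally independent of all but a bounded number of the others. Their sum is therefore within $O_p(\sqrt G)$ of its conditional mean.

With $\Sigma_g=\operatorname{Cov}_{F_g}(\phi_g,\omega)$, we have

$$
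\mathbb E[T_g^B\xi_g'\mid\mathcal F]=\hat W_g'\Sigma_g+O(1/q).
$$

By (2.2), $\hat\Sigma_g$ is also the sample covariance of $\phi_g$ with $\omega$. Thus $\mathbb E[\|\hat\Sigma_g-\Sigma_g\|\mid\mathcal H]\le C/\sqrt q$. Since $\hat W_g'\hat\Sigma_g=\hat W_g'\hat W_g$,

$$
\hat J=\Big(\sum_g\hat W_g'\hat W_g\Big)\Gamma'+o_p(G).
$$

Assumption 5 gives $\hat J^{-1}=O_p(1/G)$. Together with Step 3, this proves the rate.

*Step 5: Normality.* Let $\Omega=\operatorname{Var}(\sum_ge_gT_g\mid\mathcal F)$, which is $O_p(G)$ by (S.6). We first show that $\hat\Omega=\Omega+o_p(G)$.

On $C_h$ we have $\|\psi_e\|\le a_h$, where $a_h=C\sum_{g\sim h}|e_g|$ and $\sum_ha_h^2\le C\|e\|^2$. The contribution of $B_h$ to $\hat\Omega(e)-\Omega$ has conditional expected norm at most $C\sqrt q\,a_h^2$. By (S.6) with $r=4$, the contribution of the reference sample has conditional second moment at most $Cq\|e\|^4$. Hence $\hat\Omega(e)-\Omega=O_p(G/\sqrt q)$.

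By Chernoff's bound, with probability tending to one every $C_g$ contains at most $2Kq$ reference draws. On this event the quadratic form $\hat\Omega(c)$ has norm at most $Cq\|c\|^2$ for all $c$. Consistency and Assumption 4(iv) give $\|\hat e-e\|^2=o_p(G/q)$. Therefore $\hat\Omega-\hat\Omega(e)=o_p(G)$.

It follows that the smallest eigenvalue of $\Omega$ is at least $G/(2K)$ with probability tending to one. By (S.6) with $r=3$, the conditional Lyapunov ratio of $\sum_ge_g(T_g-\bar T_g)$ is at most

$$
Cq\|e\|^3/G^{3/2}=O_p(q^{-1/2}).
$$

The Berry–Esseen inequality, applied conditionally to each linear combination, gives

$$
\Omega^{-1/2}\sum_ge_g(T_g-\bar T_g)\xrightarrow{d}N(0,I_{d+1}).
$$

Finally, when $G(\log n)/q\to0$, (S.7) gives $\sum_ge_g\bar T_g=o_p(\sqrt G)$. Slutsky's theorem completes the proof. ∎

**Proof of Proposition 5.1.** Let each individual have a uniformly drawn location in $\{1,\dots,G\}$ and join the unconstrained group there. Let her other covariates $x_i$ and $w_i$ be independent random signs. Put $\epsilon_{ig}=w_i+\nu_i$, where $\nu_i$ is independent of the covariates and has density $\cos^2(\pi\nu/2)$ on $[-1,1]$. Take $\gamma=(0,t)'$ with $|t|\le1$.

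Assumptions 1, 2 and 4 hold with $s=0$ and $X_g^0=0$. With $\phi_g=(1,x,w)'1\{z\in C_g\}/\sqrt3$, the matrix $G^{-1}\sum_g\hat W_g'\hat W_g$ converges in probability to $I_2/3$. So Assumption 5 holds.

Given the covariates, the outcomes are independent, and $t$ shifts $y_i$ by $t\bar x_{g_i}$. The square root of the density of $\nu_i$ is Lipschitz and compactly supported. The squared Hellinger distance between the data distributions at $0$ and $t$ is therefore at most

$$
Ct^2\,\mathbb E\sum_gN_g\bar x_g^2\le Ct^2G .
$$

For $t=2c/\sqrt G$ with $c$ small, the total variation distance is at most $1/3$. No estimate lies at distance less than $c/\sqrt G$ from both parameter values. The two error probabilities thus sum to at least $2/3$. ∎
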